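\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[all]{xy}
\usepackage{combelow}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{illustration}{Illustration}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\inc}{\hookrightarrow}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title[Global and simultaneous normal forms for Poisson maps]{Global and simultaneous normal forms\\for Poisson Maps and Poisson Relations\\around Poisson Transversals}
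\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Frejlich and M\u{a}rcu\cb{t} proved that a Poisson map is transversally linear on a small neighborhood of the preimage of a Poisson transversal. We determine how far this normal form extends, and how many maps it can accommodate at once. Our first main result is global: a closed Poisson transversal has a normal form which covers every symplectic leaf that it meets, up to measure zero, and over all of which every complete Poisson map is linear. Complete Poisson maps into this open set are equivalent to complete Poisson maps into the transversal.

Our second main result is a necessary and sufficient condition for an arbitrary family of Poisson maps, or of Poisson relations, to have a simultaneous normal form. For maps, the condition is that the family be smoothly linearizable and preserve linear connections on the normal bundles.

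Examples at the end of the paper show that both results are sharp.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Poisson transversal in a Poisson manifold $(M,\pi)$ is a submanifold $X$ which cuts each symplectic leaf transversally, in a symplectic submanifold. It inherits a Poisson structure $\pi_X$, and its normal bundle $p:NX\to X$ is a symplectic vector bundle. Frejlich and M\u{a}rcu\cb{t} showed in \cite{FM1} that $\pi$ has a normal form around $X$, namely an open Poisson embedding
\begin{equation}\label{eq : intro}
\psi:(D,\pi_X^{\sigma})\inc (M,\pi).
\end{equation}
Here $D\subset NX$ is a fibrewise star-shaped neighborhood of $X$, $\sigma$ is a closed two-form extending the symplectic structure of $NX$, and $\pi_X^{\sigma}$ is the Poisson structure whose graph is the Dirac structure $p^*(L_{\pi_X})^{\sigma}$.

If $\varphi:(M_0,\pi_0)\to(M,\pi)$ is a Poisson map, then $X_0:=\varphi^{-1}(X)$ is again a Poisson transversal, and the differential of $\varphi$ gives a fibrewise isomorphism $F:NX_0\to NX$. The main theorem of \cite{FM2} provides normal forms, on sufficiently small neighborhoods of $X$ and $X_0$, in which $\varphi$ becomes $F$ and the two-forms correspond under $F$. Bursztyn, Lima and Meinrenken \cite{BLM} later obtained (\ref{eq : intro}) from Euler-like vector fields, by a functorial construction which applies to Dirac structures and is equivariant for proper actions. See \cite{FM3} for another proof in the Dirac case, and \cite{BBLM,Sch} for Courant algebroids, Lie bialgebroids and Jacobi structures.

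These results give no control on the size of the neighborhood, and they do not decide which diagrams of maps can be normalized. In this paper we settle both points. The image of (\ref{eq : intro}) always lies in the saturation $\St(X)$, the union of the leaves which meet $X$. We prove that, up to measure zero, there is no other restriction:

\begin{theorem1}[Global normal form for Poisson maps]
Let $X$ be a Poisson transversal which is closed as a subset of $(M,\pi)$. There is a normal form $\psi:(D,\pi_X^{\sigma})\inc(M,\pi)$ whose image $E$ has full measure in every symplectic leaf meeting $X$, and such that every complete Poisson map $\varphi:(M_0,\pi_0)\to(M,\pi)$ fits into a commutative diagram
\[\xymatrix{
(\varphi^{-1}(E),\pi_0)\ar[r]^-{\varphi} & (E,\pi)\\
(F^{-1}(D),\pi_{X_0}^{F^*\sigma})\ar[u]^{\psi_0}\ar[r]_-F & (D,\pi_X^{\sigma})\ar[u]_{\psi}}\]
whose vertical arrows are Poisson diffeomorphisms. The complement of $\varphi^{-1}(E)$ in $\varphi^{-1}(\St(X))$ has measure zero in every leaf of $M_0$.
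\end{theorem1}

The full statement, in Section \ref{sec : global}, extends this diagram to the entire normal bundles. It also treats incomplete maps, and so contains the theorem of \cite{FM2}. Nothing is assumed about regularity, integrability or compactness. In general the null set cannot be removed, and without completeness even density fails. The new ingredient is a leafwise cut locus of $X$, which turns out to be closed in $\St(X)$ however singular the foliation may be.

The normal form classifies complete maps, together with the morphisms between them:

\begin{theorem2}[Complete Poisson maps as transverse data]
Let $E$ be the image of a normal form around $X$. Restriction to $X$ is an equivalence from the category of complete Poisson maps into $E$ to that of complete Poisson maps into $X$.
\end{theorem2}

The same ideas extend the normal form for symplectic groupoids of \cite{FM2} to Poisson groupoids.

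We then turn to several maps at once. We allow any family of Poisson relations, that is, of coisotropic submanifolds of products. This covers arbitrary diagrams of Poisson maps, arbitrary groups of Poisson diffeomorphisms, and coisotropic reductions. Simultaneous normal forms need not exist, and the obstructions are the following:

\begin{theorem3}[Normal form for Poisson relations]
A family of Poisson relations between Poisson manifolds $M_i$ has a simultaneous normal form around Poisson transversals $X_i\subset M_i$ if and only if:
\begin{enumerate}
\item some smooth tubular neighborhoods of the $X_i$ make all the relations linear;
\item the linearized relations are fibrewise isotropic;
\item they are parallel for some linear connections on the bundles $NX_i$.
\end{enumerate}
The two-forms can then be taken to be the coupling forms of these connections.
\end{theorem3}

The tubular neighborhoods in (1) and the connections in (3) need not be related to the Poisson structures. For maps which pull back one transversal to the other, (2) is automatic, and for a single such map so are (1) and (3).

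The last section illustrates the sharpness of these results. It shows that the three conditions are independent, and it lists the finite shapes of diagrams which can always be normalized.

\section{Preliminaries on normal forms}

Manifolds are smooth, Hausdorff and second countable, and submanifolds other than leaves are embedded. We write $\pi^{\sharp}\xi=\pi(\xi,\cdot)$, and $L_{\pi}$ for the graph of $\pi^{\sharp}$. The pullback by a map $f$ transverse to the leaves, and the gauge transform of a Dirac structure $L$ by a closed two-form $\sigma$, are
\[f^*(L_{\pi})=\{U+f^*\xi : f_*U=\pi^{\sharp}\xi\},\qquad L^{\sigma}=\{U+\xi+\iota_U\sigma : U+\xi\in L\}.\]
A {\bf cotangent path} is a smooth curve $a$ in $T^*M$ whose base curve $\gamma$ satisfies $\dot\gamma=\pi^{\sharp}a$. The tautological one-form on $T^*M$ is denoted by $\lambda$.

A submanifold $X\subset M$ is a {\bf Poisson transversal} if $TM|_X=TX\oplus NX$, where $NX:=\pi^{\sharp}(N^*X)$. Then $L_{\pi}$ pulls back to the graph of a Poisson structure $\pi_X$ on $X$. We identify $NX$ with $\nu(X):=TM|_X/TX$, and $T(NX)|_X$ with $TM|_X$. Let $\varpi_X$ be the two-form on $TM|_X$, with kernel $TX$, defined by
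\[\iota_{\pi^{\sharp}\xi}\varpi_X=\xi,\qquad \xi\in N^*X.\]
On a vector bundle, $p$ is the projection, $m_t$ is multiplication by $t$, and $\E$ is the Euler vector field. A {\bf star} is an open set $D\subset NX$ containing $X$, with $m_t(D)\subset D$ for $0\leq t\leq 1$.

\begin{definition}
A {\bf normal form} $(\psi,\sigma)$ on a star $D$ consists of an open embedding $\psi:D\to M$, which is the identity on $X$ and on $TM|_X$, and of a closed two-form $\sigma$ on $D$, which equals $\varpi_X$ along $X$, such that
\begin{equation}\label{eq : Dirac}
\psi^*(L_{\pi})=p^*(L_{\pi_X})^{\sigma}.
\end{equation}
\end{definition}

We quote three results. A tubular neighborhood is always understood to induce the identity on $X$ and on $\nu(X)$. A vector field defined near $X$ is {\bf Euler-like} if it vanishes on $X$ and its derivative induces the identity on $\nu(X)$.

\begin{theorema}\cite[Section 2]{BLM}
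An Euler-like vector field $Z$ determines a unique germ of tubular neighborhood $\psi:\nu(X)\to M$ with $\psi_*\E=Z$. If a map of pairs $f:(M',X')\to(M,X)$ relates two Euler-like vector fields, then $f\circ\psi'=\psi\circ\nu(f)$ near $X'$.
\end{theorema}

\begin{theoremb}\cite{FM1}
Let $\sigma$ be a closed two-form near $X\subset NX$ which equals $\varpi_X$ along $X$. Near $X$, the Dirac structure $p^*(L_{\pi_X})^{\sigma}$ is the graph of a Poisson structure $\pi_X^{\sigma}$, and $\sigma$ is the two-form of some normal form. If a one-form $\beta$ vanishes to second order along $X$, and $\pi_t:=\pi_X^{\sigma+td\beta}$, then the isotopy generated by $-\pi_t^{\sharp}\beta$ carries $\pi_X^{\sigma}$ to $\pi_t$ near $X$, and is the identity on $TM|_X$.
\end{theoremb}

\begin{lemma}\label{lem : pullback}\cite{FM1}
A Poisson map $\varphi:(M_0,\pi_0)\to(M,\pi)$ is transverse to $X$, and $X_0:=\varphi^{-1}(X)$ is a Poisson transversal. The restriction $X_0\to X$ is Poisson, $\varphi_*$ restricts to a fibrewise isomorphism $F:NX_0\to NX$, and $\varphi^*\varpi_X=\varpi_{X_0}$.
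\end{lemma}

We need (\ref{eq : Dirac}) far from $X$, and for maps which are not embeddings. The computation behind it is known in other guises \cite{CM,FM3}, and we give it in the form that we use.

\begin{lemma}\label{lem : variation}
Let $a_t:Y\to T^*M$, $0\leq t\leq 1$, be a smooth family of maps such that each curve $t\mapsto a_t(y)$ is a cotangent path, and let $x_t:Y\to M$ be the base maps. If $x_0$ is transverse to the leaves, then so is $x_t$, and
\[x_t^*(L_{\pi})=x_0^*(L_{\pi})^{\sigma_t},\qquad \sigma_t:=\int_0^t d(a_s^*\lambda)\,ds.\]
\end{lemma}
\begin{proof}
Fix $y\in Y$. Subdividing $[0,1]$, we may work in one chart of $M$, where $\dot x^j=a_i\pi^{ij}$. Given $U\in T_yY$ and $\eta(0)\in T^*_{x_0(y)}M$, solve
\[\dot\eta_k=U(a_k)-\partial_k\pi^{il}\,a_i\eta_l.\]
The map $(U,\eta(0))\mapsto(U,\eta(t))$ is a linear isomorphism. The vector $\delta(t):=x_{t*}U-\pi^{\sharp}\eta(t)$ satisfies
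\[\dot\delta^j=a_i\,\partial_k\pi^{ij}\,\delta^k+a_i\eta_l\big(\pi^{lk}\partial_k\pi^{ij}+\pi^{ik}\partial_k\pi^{jl}+\pi^{jk}\partial_k\pi^{li}\big),\]
and the bracket vanishes by the Jacobi identity. So $\delta(t)$ is obtained from $\delta(0)$ by a fixed invertible linear map. Transversality of $x_t$ at $y$ means that $\delta(t)$ takes every value, and is therefore independent of $t$. So is the condition $\delta(t)=0$, and when it holds,
\[\frac{d}{dt}\big(\eta_j\,dx_t^j\big)=U(a_i)\,dx_t^i-(\pi^{\sharp}\eta)^i\,da_i=\iota_U\big(da_i\wedge dx_t^i\big)=\iota_U\,d(a_t^*\lambda).\]
Integrating gives the formula.
\end{proof}

\begin{definition}
A {\bf radial map} on a star $D$ is a smooth map $A:D\to T^*M$, with base map $\psi:D\to M$, such that for all $x\in X$ and $v\in D$:
\[A(x)=0_x,\qquad \lim_{t\to0}t^{-1}A(tv)=\iota_v\varpi_X,\qquad \pi^{\sharp}A(v)=\psi_*\E_v.\]
A {\bf radial form} is a one-form $\alpha$ on a neighborhood of $X$ in $M$ which vanishes along $X$, and whose derivative along $X$ is $U\mapsto\iota_U\varpi_X$.
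\end{definition}

For a radial map, $a_t(v):=t^{-1}A(tv)$ is smooth on $D\times[0,1]$, and $t\mapsto a_t(v)$ is a cotangent path over $t\mapsto\psi(tv)$. We set
\begin{equation}\label{eq : sigma}
\sigma_A:=\int_0^1d(a_t^*\lambda)\,dt=\int_0^1t^{-1}m_t^*d(A^*\lambda)\,dt.
\end{equation}
The use of radial forms to produce normal forms, as in c) below, is due to \cite{BLM}.

\begin{proposition}\label{pro : radial}
\begin{enumerate}[a)]
\item The base map $\psi$ of a radial map $A$ is transverse to the leaves, and $(\psi,\sigma_A)$ has all the properties of a normal form, except that $\psi$ need not be an open embedding.
\item If $(\psi,\sigma)$ is a normal form, then $\alpha:=\psi_*(\iota_{\E}\sigma)$ is a radial form, $A:=\alpha\circ\psi$ is a radial map, and $\sigma=\sigma_A$.
\item Every germ of radial form arises in this way from a unique germ of normal form.
\end{enumerate}
\end{proposition}
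\begin{proof}
a) Transversality and (\ref{eq : Dirac}) follow from Lemma \ref{lem : variation}, with $x_t=\psi\circ m_t$. Along $X$ we have $\psi_*v=\pi^{\sharp}\iota_v\varpi_X=v$ for $v\in NX$. The one-form $a_t^*\lambda$ vanishes along $X$, with derivative $U\mapsto t\,\iota_U\varpi_X$. Hence $d(a_t^*\lambda)=2t\,\varpi_X$ and $\sigma_A=\varpi_X$ along $X$.

b) Since $\sigma=\varpi_X$ along $X$, the form $\alpha$ is radial. Since $\E+\iota_{\E}\sigma$ lies in $p^*(L_{\pi_X})^{\sigma}$, we have $\pi^{\sharp}\alpha=\psi_*\E$, so $A$ is radial. Finally $A^*\lambda=\iota_{\E}\sigma$, whence $\sigma_A=\int_0^1t^{-1}m_t^*\mathcal{L}_{\E}\sigma\,dt=\sigma-m_0^*\sigma=\sigma$.

c) The vector field $\pi^{\sharp}\alpha$ is Euler-like. Let $\psi$ be given by Theorem A. Then $A:=\alpha\circ\psi$ is radial, so $(\psi,\sigma_A)$ is a normal form. As $\alpha(\pi^{\sharp}\alpha)=0$, we have $\iota_{\E}d\psi^*\alpha=\mathcal{L}_{\E}\psi^*\alpha$, and (\ref{eq : sigma}) gives $\iota_{\E}\sigma_A=\psi^*\alpha$. Uniqueness follows from b) and Theorem A.
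\end{proof}

\begin{remark}\rm
In \cite{FM1,FM2} normal forms are written on $N^*X\cong NX$, and are those of the radial maps $A(\pi^{\sharp}\xi)=\phi^1(\xi)$, where $\phi^t$ is the flow of a Poisson spray. Every normal form is of this kind, for a spray on its image. Indeed, for a vertical vector $u$ at $v\in D$ we have $(\pi_X^{\sigma})^{\sharp}\iota_u\sigma=u$. So the covectors $\iota_u\sigma$ form a subbundle of $T^*D$, on which $(v,u)\mapsto(v+tu,u)$ is the flow of a spray. This spray extends to $T^*D$ by \cite[proof of Theorem 1, Step 3]{FM2}, and its radial map is $\iota_{\E}\sigma$.
\end{remark}

\section{Global normal form for Poisson maps}\label{sec : global}

Let $\varphi:(M_0,\pi_0)\to(M,\pi)$ be a Poisson map, and keep the notation of Lemma \ref{lem : pullback}. The map is {\bf complete} if the Hamiltonian vector field of $\varphi^*f$ is complete whenever that of $f$ is. Proper Poisson maps are examples. A {\bf lift} of a cotangent path $a$ over $\gamma$ is a curve $y$ in $M_0$ with $\varphi\circ y=\gamma$ and $\dot y=\pi_0^{\sharp}\varphi^*a$.

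For symplectic realizations the next lemma is in \cite{CF}. Our proof uses the product of flows of Wei and Norman \cite{WN}.

\begin{lemma}\label{lem : complete}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi$ is complete;
\item each $T_x^*M$ has a basis $df_1,\ldots,df_n$ such that the Hamiltonian vector fields of all $f_i$ and $\varphi^*f_i$ are complete;
\item through each point over the base curve of a cotangent path there is a lift, defined on the whole interval.
\end{enumerate}
\end{lemma}
\begin{proof}
Compactly supported functions show that (i) implies (ii). Lifting $df$ along the Hamiltonian trajectories of $f$ shows that (iii) implies (i).

Assume (ii). Write $a(t)=\beta_t(\gamma(t))$ for a time-dependent one-form $\beta_t$. Lifts are integral curves of $\pi_0^{\sharp}\varphi^*\beta_t$, so a lift is determined by one of its values. Fix $t_0$, and choose the $f_i$ at $x=\gamma(t_0)$. Let $\Phi_i^s$ and $\widetilde\Phi_i^s$ be the Hamiltonian flows of $f_i$ and $\varphi^*f_i$. For $s\in\R^n$ put
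\[\Phi_s:=\Phi_1^{s_1}\cdots\Phi_n^{s_n},\qquad \widetilde\Phi_s:=\widetilde\Phi_1^{s_1}\cdots\widetilde\Phi_n^{s_n},\qquad g_{i,s}:=f_i\circ(\Phi_1^{s_1}\cdots\Phi_{i-1}^{s_{i-1}})^{-1}.\]
Then $\varphi\circ\widetilde\Phi_s=\Phi_s\circ\varphi$, and
\[\partial_{s_i}\Phi_s=(\pi^{\sharp}dg_{i,s})\circ\Phi_s,\qquad \partial_{s_i}\widetilde\Phi_s=(\pi_0^{\sharp}\varphi^*dg_{i,s})\circ\widetilde\Phi_s.\]
Since $g_{i,0}=f_i$, the equation $\sum_i\dot s_i\,dg_{i,s}=\beta_t$, imposed at the point $\Phi_s(x)$, has a solution with $s(t_0)=0$ on an interval $J$ around $t_0$. On $J$ we get $\Phi_{s(t)}(x)=\gamma(t)$, and $\widetilde\Phi_{s(t)}(y)$ is a lift for every $y\in\varphi^{-1}(x)$. As $\widetilde\Phi_{s(t)}$ maps $\varphi^{-1}(x)$ onto $\varphi^{-1}(\gamma(t))$, any lift defined at some time in $J$ extends over $J$. This gives (iii).
\end{proof}

\begin{proposition}\label{pro : lift}
Let $A:D\to T^*M$ be a radial map with base map $\psi$. There are a star $D_0\subset F^{-1}(D)$ and a radial map $A_0:D_0\to T^*M_0$, with base map $\psi_0$, such that $\sigma_{A_0}=F^*\sigma_A$ and
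\[(\psi_0,F):D_0\longrightarrow M_0\times_MD\]
is an open embedding. If $\varphi$ is complete, then $D_0=F^{-1}(D)$ and this map is a diffeomorphism.
\end{proposition}
\begin{proof}
Each map $\psi\circ m_t$ is transverse to the leaves, by Lemma \ref{lem : variation}. It is therefore transverse to $\varphi$, because the image of $\varphi_*$ contains that of $\pi^{\sharp}$. Hence
\[P:=\{(y,u,t)\in M_0\times D\times[0,1] : \varphi(y)=\psi(tu)\}\]
is a manifold with boundary which submerses to $[0,1]$. Its extreme fibres are
\[P_0=X_0\times_XD=F^{-1}(D),\qquad P_1=M_0\times_MD.\]
The vector field $(\pi_0^{\sharp}\varphi^*a_t(u),0,\partial_t)$ is tangent to $P$. Its integral curve through $v\in P_0$ is given by the lift $y_v$ of $a_t(Fv)$ starting at $p(v)$. Let $D_0$ be the open set of those $v$ for which $y_v$ is defined on $[0,1]$, and put $\psi_0(v):=y_v(1)$. Then $(\psi_0,F)$ is the time-one flow from $P_0$ to $P_1$, so it is an open embedding. If $\varphi$ is complete, it is defined everywhere and onto, by Lemma \ref{lem : complete}.

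From $a_t(su)=s\,a_{st}(u)$ we get $y_{sv}(t)=y_v(st)$. So $D_0$ is a star and $\psi_0(tv)=y_v(t)$. Together with $\varphi^*\varpi_X=\varpi_{X_0}$, this shows that
\[A_0(v):=\varphi^*A(Fv)\in T^*_{\psi_0(v)}M_0\]
is a radial map. Since $\varphi\circ\psi_0=\psi\circ F$, we have $A_0^*\lambda=F^*A^*\lambda$, and so $\sigma_{A_0}=F^*\sigma_A$.
\end{proof}

We now give the complete form of our first theorem.

\begin{theorem}[Global normal form for Poisson maps]\label{thm : global}
Let $X\subset(M,\pi)$ be a closed Poisson transversal. There are a smooth map $\psi:NX\to M$, a closed two-form $\sigma$ on $NX$, and a star $D$, with the following properties.
\begin{enumerate}[a)]
\item The image of $\psi$ is $\St(X)$, and (\ref{eq : Dirac}) holds on all of $NX$. The restriction of $(\psi,\sigma)$ to $D$ is a normal form, whose image $E$ has full measure in $\St(X)$ and in each of its leaves.
\item For every complete Poisson map $\varphi:(M_0,\pi_0)\to(M,\pi)$ there is a fibre product diagram
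\[\xymatrix{
M_0\ar[r]^{\varphi} & M\\
NX_0\ar[u]^{\psi_0}\ar[r]_F & NX\ar[u]_{\psi}}\]
with $\psi_0^*(L_{\pi_0})=p^*(L_{\pi_{X_0}})^{F^*\sigma}$. The restriction of $(\psi_0,F^*\sigma)$ to $F^{-1}(D)$ is a normal form with image $\varphi^{-1}(E)$. The set $\varphi^{-1}(\St(X)\setminus E)$ has measure zero in $M_0$ and in each of its leaves.
\item For an arbitrary Poisson map $\varphi$ there is a largest star $D_0\subset F^{-1}(D)$ which carries a normal form $(\psi_0,F^*\sigma)$ with $\varphi\circ\psi_0=\psi\circ F$, and $\psi_0$ is unique.
\end{enumerate}
\end{theorem}

For regular foliations, leafwise Riemannian exponentials appear in \cite{FM1} as a motivating example. To make them vary smoothly across leaves of different dimensions, we obtain them all from one Hamiltonian on $T^*M$. The resulting metrics on the leaves are familiar from the Riemannian geometry of Lie algebroids \cite{Bou}.

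\begin{proof}[Proof of Theorem \ref{thm : global}] There are five steps.

\smallskip
\noindent\emph{Step 1: Complete metrics on the leaves.} As $X$ is closed, $M$ has a Riemannian metric $g$ for which $TX\perp NX$. After a conformal change, $g$ is complete. Choose a smooth function $c>0$ with $c\,\|\pi^{\sharp}\|_g^2\leq1$, and define on $T^*M$
\[h(\xi):=\tfrac12\,c\,|\pi^{\sharp}\xi|_g^2,\qquad b(\xi):=-c\,g(\pi^{\sharp}\xi,\cdot)\in T^*M.\]
Let $\phi^t$ be the flow of Hamilton's equations $\dot x=\partial_{\xi}h$, $\dot\xi=-\partial_xh$. The first equation reads $\dot x=\pi^{\sharp}b(\xi)$, so
\begin{equation}\label{eq : speed}
|\dot x|_g\leq\sqrt{2h}.
\end{equation}
The function $h$ is constant along a trajectory. If a trajectory ended in finite time, $x(t)$ would therefore converge. In a chart around the limit, $\pi^{\sharp}\xi$ would be bounded, so that $|\dot\xi|\leq K(1+|\xi|)$ for a constant $K$, and $\xi$ would be bounded too. This is impossible, so $\phi^t$ is complete.

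Let $S$ be a leaf. Along $S$ the kernel of $\pi^{\sharp}$ is the annihilator of $TS$. Thus $h(\xi)=h_S(\xi|_{TS})$, where $h_S$ is the geodesic Hamiltonian of a Riemannian metric $g_S$ on $S$. In coordinates $(x',x'')$ in which a piece of $S$ is $\{x''=0\}$, this says that $h(x',0,\xi',\xi'')=h_S(x',\xi')$. Hence trajectories starting over $S$ stay over $S$, and $(x',\xi')$ solves Hamilton's equations for $h_S$. Their base curves are thus exactly the geodesics of $g_S$, with speed $\sqrt{2h}$. In particular, $(S,g_S)$ is complete.

\smallskip
\noindent\emph{Step 2: A radial map on all of $NX$.} Since $TX\perp NX$, the map $b$ restricts to an automorphism of $N^*X$. For $v\in NX$ define $\xi_v\in N^*X$ by $b(\xi_v)=\iota_v\varpi_X$, and put
\[A(v):=b(\phi^1(\xi_v)),\qquad |v|:=\sqrt{2h(\xi_v)}.\]
Note that $|\cdot|$ is a bundle norm on $NX$. As $h$ is quadratic in $\xi$, we have $\phi^1(t\xi)=t\phi^t(\xi)$. So $t^{-1}A(tv)=b(\phi^t(\xi_v))$ is a cotangent path starting at $\iota_v\varpi_X$, and $A$ is a radial map. Let $\psi$ be its base map, and $\sigma:=\sigma_A$. By Proposition \ref{pro : radial}, $\psi$ is transverse to the leaves and (\ref{eq : Dirac}) holds.

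Suppose that $S$ meets $X$. Then $X\cap S$ is a closed submanifold of $S$. For $v$ over $X\cap S$, the curve $\psi(tv)$ is the $g_S$-geodesic with initial velocity $v$ and speed $|v|$, and $g_S(v,\cdot)=\xi_v|_{TS}$ vanishes on $T(X\cap S)$. Comparing ranks, we see that $NX|_{X\cap S}$ is the $g_S$-normal bundle of $X\cap S$, and that $\psi$ restricts to its normal exponential map.

Call $v$ \emph{minimizing} if $|v|$ is the $g_S$-distance from $\psi(v)$ to $X\cap S$, and set
\[D:=\{v\in NX : sv\text{ is minimizing for some }s>1\}.\]
We use the following classical facts about closed submanifolds of complete Riemannian manifolds (see e.g.\ \cite[Chapter III]{Sak}):
\begin{enumerate}[(i)]
\item every point of $S$ is the image of a minimizing vector;
\item if $v$ is minimizing, then so is $tv$ for $0\leq t\leq1$;
\item if $v\in D$, then $v$ is the only minimizing vector with image $\psi(v)$, and $\psi:NX|_{X\cap S}\to S$ is a local diffeomorphism at $v$.
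\end{enumerate}
By (i), the image of $\psi$ is $\St(X)$.

\smallskip
\noindent\emph{Step 3: $D$ is open, and $\psi$ embeds it.} At $v\in D$, the image of $\psi_*$ contains the tangent space to the leaf, by (iii). Since $\psi$ is transverse to the leaves, $\psi_*$ is onto. So $\psi:NX\to M$ is a local diffeomorphism at $v$. Vectors with the same image lie over the same leaf, so (ii) and (iii) show that $\psi$ is injective on $D$.

Let $v\in D$, and choose $s>1$ such that $u:=sv$ still lies in $D$. To see that $v$ is an interior point of $D$, it suffices to show that all vectors of $NX$ near $u$ are minimizing. Suppose that $u_n\to u$ are not. By (i) there are minimizing vectors $u_n'$ with
\[\psi(u_n')=\psi(u_n),\qquad |u_n'|<|u_n|.\]
By (\ref{eq : speed}), the $g$-distance from $p(u_n')$ to $\psi(u_n)$ is at most $|u_n|$. Since $g$ is complete and $X$ is closed, a subsequence of $u'_n$ converges to some $u'\in NX$. Then $\psi(u')=\psi(u)$ and $|u'|\leq|u|$. So $u'$ is minimizing, and $u'=u$ by (iii). Thus $u_n\neq u_n'$ have the same image and both tend to $u$, which contradicts the local injectivity of $\psi$ at $u$.

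Hence $D$ is a star, and $(\psi,\sigma)$ restricts to a normal form on $D$.

\smallskip
\noindent\emph{Step 4: Poisson maps.} Propositions \ref{pro : radial} and \ref{pro : lift}, applied to $A$, give b) except for the statement on measure, since $M_0\times_MD\cong\varphi^{-1}(E)$. Applied to $A|_D$, they give a normal form $(\psi_0,F^*\sigma)$ on a star $D_0$, as in c). Let $(\psi_0',F^*\sigma)$ be another one, on a star $D_0'\subset F^{-1}(D)$. Its radial form is $\varphi^*\alpha$, where $\alpha$ is the radial form of $(\psi,\sigma)|_D$. So the curves $\psi_0'(tv)$ are the lifts $y_v$ from the proof of Proposition \ref{pro : lift}. Therefore $D_0'\subset D_0$, and $\psi_0'$ is a restriction of $\psi_0$.

\smallskip
\noindent\emph{Step 5: The complement.} The Borel set
\[R:=\{v\in NX\setminus D : tv\in D\text{ for }0\leq t<1\}\]
meets each ray at most once, and it contains all minimizing vectors outside $D$. Let $\varphi$ be complete. By (i) and the fibre product property,
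\[\varphi^{-1}(\St(X)\setminus E)\subset\psi_0(F^{-1}(R)).\]
By Fubini's theorem, $F^{-1}(R)$ has measure zero in $NX_0$, and also in $\psi_0^{-1}(S_0)=NX_0|_{X_0\cap S_0}$ for each leaf $S_0$ of $M_0$. These manifolds are mapped smoothly by $\psi_0$ to $M_0$ and to $S_0$, which have the same respective dimensions. So the images have measure zero. This completes b), and the case $\varphi=\mathrm{id}$ completes a).
\end{proof}

\begin{remark}\rm
Nothing is lost by assuming $X$ closed. Any $X$ is closed in the image of a normal form. So this image lies in the open set $M\setminus(\overline{X}\setminus X)$, to which the theorem applies. Since rays are mapped into leaves, the image lies in the saturation of $X$ in that open set.
\end{remark}

\section{Completeness}

In this section $(\psi,\sigma)$ is any normal form, with radial form $\alpha$, and we identify its domain with its image $E$. A morphism between two Poisson maps with the same target is a Poisson map between their sources which commutes with them. For symplectic realizations of integrable manifolds, the next result should be compared with the Morita invariance theorem of Xu \cite{Xu1}.

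\begin{theorem}[Complete Poisson maps as transverse data]\label{thm : equivalence}
Restriction to $X$ is an equivalence between the categories of complete Poisson maps into $E$ and into $X$. An inverse sends $f:X_0\to X$ to the projection
\[F:(X_0\times_XE,\pi_{X_0}^{F^*\sigma})\longrightarrow(E,\pi).\]
\end{theorem}
\begin{proof}
\emph{Step 1: The model is a Poisson map.} Let $f$ be a Poisson map, let $E_0:=X_0\times_XE$ with projection $q$ to $X_0$, and put $L_0:=q^*(L_{\pi_{X_0}})^{F^*\sigma}$. By (\ref{eq : Dirac}), each $\xi\in T^*E$ has the form $\xi=p^*\zeta+\iota_V\sigma$, where $V=\pi^{\sharp}\xi$ and $p_*V=\pi_X^{\sharp}\zeta$. Hence
\begin{equation}\label{eq : model}
(\pi_{X_0}^{\sharp}f^*\zeta,V)+F^*\xi\in L_0.
\end{equation}
So the image of the projection $L_0\to T^*E_0$ contains all covectors $F^*\xi$. Modulo these, it contains all covectors $q^*\eta$, by the definition of $L_0$. The projection is therefore onto, and $L_0$ is the graph of a Poisson structure on all of $E_0$. By (\ref{eq : model}), $F$ is a Poisson map. Its restriction to $X$ is $f$.

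\smallskip
\noindent\emph{Step 2: Objects.} If $\xi(t)$ is a cotangent path over $e(t)$, then $\zeta(t)$ is a cotangent path of $X$. Every cotangent path of $X$ arises in this way, with $e(t)\in X$ and $\xi=p^*\zeta$. By (\ref{eq : model}), the lifts of $\xi$ are the curves $(y(t),e(t))$, with $y$ a lift of $\zeta$. By Lemma \ref{lem : complete}, $F$ is thus complete if and only if $f$ is. By Proposition \ref{pro : lift}, a complete Poisson map into $E$ is isomorphic to the model of its restriction. So the restriction functor is well defined and essentially surjective.

\smallskip
\noindent\emph{Step 3: Morphisms.} A morphism $k:X_0\to X_0'$ extends to $k\times\mathrm{id}:E_0\to E_0'$. This map is Poisson, by Step 1 with $E_0'$ in place of $E$. Conversely, (\ref{eq : model}) shows that the Poisson structure of $E_0$ sends $F^*\alpha$ to the Euler vector field, and likewise for $E_0'$. So a morphism $K:E_0\to E_0'$ relates the Euler vector fields. It then commutes with $m_t$ for $0<t\leq1$, and hence with $m_0$. Thus $K=K|_{X_0}\times\mathrm{id}$.
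\end{proof}

\subsection*{Poisson groupoids}

A {\bf Poisson groupoid} is a Lie groupoid $\G\rr M$ with a Poisson structure $\Pi$ for which the graph $\{(g,h,gh)\}$ of multiplication is coisotropic for $\Pi\times\Pi\times(-\Pi)$. By \cite{We,Xu2}, $M$ carries a Poisson structure $\pi$ such that
\[(\bt,\bs):(\G,\Pi)\longrightarrow(M,-\pi)\times(M,\pi)\]
is Poisson, and the Hamiltonian vector fields of $\bs^*f$ and $\bt^*f$ are left- and right-invariant, respectively. By Lemma \ref{lem : pullback}, $\G_X:=\G|_X$ is a Poisson transversal.

\begin{corollary}
The Poisson groupoid $\G|_E$ is isomorphic to the pullback groupoid $E\times_X\G_X\times_XE$, with the Poisson structure $\Pi_{\G_X}^{\bs^*\sigma-\bt^*\sigma}$. For $E$ as in Theorem \ref{thm : global}, it has full measure in $\G|_{\St(X)}$.
\end{corollary}

The isomorphism is \cite[Theorem 3]{FM2} when $\Pi$ is symplectic. Its infinitesimal counterpart is the normal form for Lie bialgebroids of \cite{BBLM}.

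\begin{proof}
Invariant vector fields coming from compactly supported sections of the Lie algebroid are complete. So $(\bt,\bs)$ satisfies condition (ii) of Lemma \ref{lem : complete}, with functions $f\circ\pr_1$ and $f\circ\pr_2$. Apply Proposition \ref{pro : lift} to the normal form on $E\times E$ with two-form $\pr_2^*\sigma-\pr_1^*\sigma$. This gives a Poisson diffeomorphism $(\bt,\mathbf{p},\bs)$ from $\G|_E$ onto the model. Here $\mathbf{p}:\G|_E\to\G_X$ is the limit of the backward flow of $Z:=\Pi^{\sharp}\mu$, where $\mu:=\bs^*\alpha-\bt^*\alpha$.

The form $(\mu,\mu,-\mu)$ is conormal to the graph of multiplication. So $(Z,Z,Z)$ is tangent to this closed submanifold, and $\mathbf{p}$ is a groupoid map. The last claim holds because $\bs$ and $\bt$ are submersions.
\end{proof}

\section{Normal form for Poisson relations}

In this section, tubular neighborhoods and normal forms are germs along the transversals.

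\subsection*{Systems of relations}

Let $X_i\subset(M_i,\pi_i)$ be any family of Poisson transversals, and write $N_i:=NX_i$ and $\varpi_i:=\varpi_{X_i}$. A {\bf Poisson relation} is a coisotropic submanifold $C$ of a product
\[(M_C,\pi_C):=(M_{i_1},\epsilon_1\pi_{i_1})\times\cdots\times(M_{i_r},\epsilon_r\pi_{i_r}),\qquad\epsilon_k=\pm1,\]
in which indices may repeat. A {\bf system} is any set of Poisson relations.

For a family of differential forms $\beta_i$ we write $\beta_C:=\sum_k\epsilon_k\pr_k^*\beta_{i_k}$. For a family of spaces, maps or connections, the subscript $C$ denotes the product. Thus $X_C$ is a Poisson transversal with normal bundle $(N_C,\varpi_C)$. Normal forms $(\psi_i,\sigma_i)$ with radial forms $\alpha_i$ give a normal form $(\psi_C,\sigma_C)$ with radial form $\alpha_C$. Put $Y_C:=C\cap X_C$, and let $W_C$ be the image of $TC|_{Y_C}$ in $N_C=\nu(X_C)$.

\begin{definition}
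Tubular neighborhoods $\tau_i$ of the $X_i$ {\bf linearize} $C$ if $C$ meets $X_C$ cleanly, so that $W_C\to Y_C$ is a vector bundle, and $\tau_C^{-1}(C)$ coincides with $W_C$ near $Y_C$.

Normal forms $(\psi_i,\sigma_i)$ {\bf normalize} $C$ if the $\psi_i$ linearize $C$, and the pullback of $\sigma_C$ to $W_C$ vanishes near $Y_C$. They form a {\bf normal form of the system} if they normalize all of its relations.
\end{definition}

If $C$ is the graph of a Poisson map $\varphi:M_0\to M_1$ and $X_0=\varphi^{-1}(X_1)$, then $W_C$ is the graph of $F$. To normalize $C$ then means that $\varphi\circ\psi_0=\psi_1\circ F$ and $F^*\sigma_1=\sigma_0$, exactly as in \cite{FM2}. A system of such graphs will be called a {\bf diagram}.

\begin{lemma}\label{lem : conormal}
Let $C$ meet $X_C$ cleanly, and let $\alpha_i$ be radial forms such that the pullback of $\alpha_C$ to $C$ vanishes near $Y_C$. Then the corresponding normal forms normalize $C$.
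\end{lemma}
\begin{proof}
Near $Y_C$, the form $\alpha_C$ is conormal to the coisotropic submanifold $C$, so $\pi_C^{\sharp}\alpha_C$ is tangent to $C$. By cleanness, the normal bundle of $Y_C$ in $C$ is $W_C\subset\nu(X_C)$. Hence the restriction of $\pi_C^{\sharp}\alpha_C$ to $C$ is Euler-like along $Y_C$. By Theorem A, applied to the inclusion of $C$, the map $\psi_C$ restricts on $W_C$ to a tubular neighborhood of $Y_C$ in $C$. So $C$ is linearized. By (\ref{eq : sigma}), $\sigma_C=\int_0^1t^{-1}m_t^*\psi_C^*d\alpha_C\,dt$, which pulls back to zero on $W_C$ near $Y_C$.
\end{proof}

\begin{lemma}\label{lem : Lagrangian}
Let $C$ meet $X_C$ cleanly, and let the fibres of $W_C$ be isotropic for $\varpi_C$. Then they are Lagrangian. Moreover, if a closed two-form $\sigma$ equals $\varpi_C$ along $X_C$ and pulls back to zero on $W_C$ near $Y_C$, then $W_C$ is coisotropic for $\pi_{X_C}^{\sigma}$ near $Y_C$.
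\end{lemma}
\begin{proof}
We drop the subscript $C$. The annihilator of $W$ in $N^*X$ is $N^*X\cap N^*C$. Its image under $\pi^{\sharp}$ is the symplectic orthogonal $W^{\perp}$, which therefore lies in $TC\cap NX$. So
\[W\subset W^{\perp}\subset TC\cap NX\subset W.\]
Thus $W$ is Lagrangian and $TC|_Y=TY\oplus W$. If $\eta\in T^*X$ annihilates $TY$, then its extension by zero on $NX$ annihilates $TC$. Hence $\pi_X^{\sharp}\eta\in TC\cap TX=TY$.

At $w\in W$, consider the pairs $(U,\eta)$ where $U\in T_wW$, $\eta\in T^*_{p(w)}X$ annihilates $TY$, and $p_*U=\pi_X^{\sharp}\eta$. They form a space of dimension $\operatorname{rk}W+\operatorname{codim}_XY$, which is the codimension of $W$ in $NX$. The covector $\xi:=p^*\eta+\iota_U\sigma$ is conormal to $W$, and $(\pi_X^{\sigma})^{\sharp}\xi=U$. So $(U,\eta)\mapsto\xi$ is injective, and every conormal covector arises in this way. Hence $W$ is coisotropic.
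\end{proof}

\subsection*{The criterion}

For a linear connection $\nabla$ on $NX$, let $U^{\mathrm{v}}\in NX$ be the vertical part of $U\in T_v(NX)$, and define
\[\theta_{\nabla}(U):=\varpi_X(v,U^{\mathrm{v}}),\qquad\sigma_{\nabla}:=\tfrac12\,d\theta_{\nabla}.\]
The {\bf coupling form} $\sigma_{\nabla}$ equals $\varpi_X$ along $X$. For symplectic connections it is the minimal coupling form of Sternberg \cite{Ste}.

\begin{theorem}[Normal form for Poisson relations]\label{thm : relations}
A system has a normal form if and only if the following conditions hold:
\begin{enumerate}
\item there are tubular neighborhoods $\tau_i$ which linearize every $C$;
\item the fibres of every $W_C$ are isotropic for $\varpi_C$;
\item there are linear connections $\nabla_i$ on $N_i$ such that every $W_C$ is $\nabla_C$-parallel along $Y_C$.
\end{enumerate}
In that case, for any connections as in (3), it has a normal form with $\sigma_i=\sigma_{\nabla_i}$.
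\end{theorem}

In particular, the germ of a system which has a normal form is determined, up to isomorphism, by the first-order data $(X_i,\pi_{X_i},N_i,\varpi_i)$ and $(Y_C,W_C)$.

\begin{proof}
\emph{Step 1: The conditions are necessary.} Let $(\psi_i,\sigma_i)$ be a normal form of the system. Conditions (1) and (2) are immediate. In bundle coordinates $(x,v)$ on $N_i$ we have $\iota_{\E}\sigma_i=\varpi_{ab}(x)v^adv^b+O(|v|^2)$. So the limit
\[\theta_i:=\lim_{t\to0}t^{-2}m_t^*(\iota_{\E}\sigma_i)=\varpi_{ab}(x)v^adv^b+Q_j(x,v)dx^j\]
exists on all of $N_i$, with $Q_j$ quadratic in $v$. The form $\omega_i:=\frac12d\theta_i$ restricts to $\varpi_i$ on each fibre, and its $dx\wedge dv$ coefficients are linear in $v$. The $\omega_i$-orthogonal of the vertical bundle is therefore the horizontal bundle of a linear connection $\nabla_i$. The product connection $\nabla_C$ is obtained from $\omega_C$ in the same way.

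Since $\E$ is tangent to $W_C$, the forms $\theta_C$ and $\omega_C$ pull back to zero on $W_C$. Let $U$ be tangent to $W_C$, and let $w$ lie in the corresponding fibre of $W_C$. Then
\[0=\omega_C(U,w)=\varpi_C(U^{\mathrm{v}},w).\]
By Lemma \ref{lem : Lagrangian}, $U^{\mathrm{v}}\in W_C^{\perp}=W_C$. This is condition (3).

\smallskip
\noindent\emph{Step 2: The conditions are sufficient.} Put $\alpha_i:=\tau_{i*}\theta_{\nabla_i}$. This form vanishes along $X_i$. It is radial, because $\tau_i$ induces the identity on $\nu(X_i)$ and $\varpi_i$ has kernel $TX_i$. If $U$ is tangent to $W_C$ at $w$, then $U^{\mathrm{v}}\in W_C$ by (3), and so $\varpi_C(w,U^{\mathrm{v}})=0$ by (2). By (1), the pullback of $\alpha_C$ to $C$ vanishes near $Y_C$. By Lemma \ref{lem : conormal}, the normal forms $(\psi_i,\sigma_i)$ of the $\alpha_i$ normalize every $C$.

\smallskip
\noindent\emph{Step 3: Passing to the coupling forms.} Define
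\[\beta_i:=\int_0^1s^{-1}m_s^*\,\iota_{\E}(\sigma_{\nabla_i}-\sigma_i)\,ds.\]
Then $d\beta_i=\sigma_{\nabla_i}-\sigma_i$, and $\beta_i$ vanishes to second order along $X_i$. By Step 2, $\beta_C$ pulls back to zero on $W_C$ near $Y_C$. Let $\chi_i^t$ be the isotopies given by Theorem B. Their product $\chi_C^t$ is generated by $-\pi_t^{\sharp}\beta_C$, where $\pi_t:=\pi_{X_C}^{\sigma_C+td\beta_C}$. By Lemma \ref{lem : Lagrangian}, this vector field is tangent to $W_C$ near $Y_C$. It vanishes on $Y_C$, so $\chi_C^1$ preserves the germ of $W_C$. The normal forms $(\psi_i\circ(\chi_i^1)^{-1},\sigma_{\nabla_i})$ are as required.
\end{proof}

Here are two situations in which the obstructions disappear. The first includes Poisson maps ($B=M_0$), coisotropic submanifolds ($M_1$ a point), and coisotropic reduction.

\begin{corollary}
Let $B\subset M_0$ be a closed submanifold, and let $\varphi:B\to M_1$ be a map whose graph is coisotropic in $(M_1,\pi_1)\times(M_0,-\pi_0)$. Suppose that $B$ meets $X_0$ cleanly in $Y$, and that $\varphi(Y)\subset X_1$. Then the graph has a normal form if and only if $\varphi^*\varpi_1=\varpi_0$ on $TB|_Y$. The normal form around $X_1$ can then be prescribed.
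\end{corollary}
\begin{proof}
The graph meets $X_1\times X_0$ cleanly, and the stated equality is condition (2). Assume that it holds. Let $\alpha_1$ be the prescribed radial form, and let $\alpha_0$ be any radial form on $M_0$. The one-form $\beta:=\varphi^*\alpha_1-\alpha_0|_B$ on $B$ vanishes to second order along $Y$.

Near a point of $Y$, choose a chart in which $B$ and $X_0$ are linear subspaces, and pull $\beta$ back by a linear projection onto $B$ which maps $X_0$ to $Y$. Away from $B$, take the zero form. A partition of unity gives an extension $\widetilde\beta$ of $\beta$ near $X_0$, which vanishes to second order along $X_0$. Now apply Lemma \ref{lem : conormal} to the radial forms $\alpha_1$ and $\alpha_0+\widetilde\beta$.
\end{proof}

\begin{corollary}
If the maps of a diagram are affine for some linear connections on the bundles $TM_i$, then the diagram has a normal form.
\end{corollary}
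\begin{proof}
The differentials of the maps respect the decompositions $TX_i\oplus N_i$. So the exponential maps of the connections, restricted to the $N_i$, give (1), and the connections induced on the $N_i$ give (3). Lemma \ref{lem : pullback} gives (2).
\end{proof}

This applies to proper actions, which were treated in \cite{BLM}. It applies equally to any group of affine Poisson diffeomorphisms preserving a transversal, and to any diagram of linear Poisson maps or of homomorphisms of Poisson--Lie groups.

\section{Sharpness}

We first examine the ways in which one might try to strengthen Theorem \ref{thm : global}.

\begin{illustration}
\begin{enumerate}[a)]
\item For each leaf $S$ meeting $X$, the set $S\setminus E$ of Theorem \ref{thm : global} has Hausdorff codimension at least one. In general, no normal form does better.
\item If $\varphi$ is not complete, there may be no pair of normal forms with $\varphi\circ\psi_0=\psi\circ F$ for which the image of $\psi_0$ is dense in $\varphi^{-1}(\St(X))$.
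\item If $X$ is closed, every closed two-form $\sigma$ on $NX$ which equals $\varpi_X$ along $X$ occurs in a normal form whose image is dense in $\St(X)$.
\item In c), ``dense'' cannot be replaced by ``of full measure''.
\end{enumerate}
\end{illustration}
\begin{proof}
a) The set $S\setminus E$ lies in the cut locus of $X\cap S$. This is a smooth image of the graph of the cut distance, a function on the unit normal bundle which is locally Lipschitz where finite \cite{IT}. The bound follows. If $X$ consists of two points of a connected symplectic manifold, then the image of any normal form is disconnected. Its complement separates $M$, and so has codimension at most one.

b) Take $M=\CC\setminus\{0\}$ with its area form, and $X=\{1\}$. Let $\varphi(z)=z^2$ on $M_0=\CC\setminus\{0,-1\}$, with the pullback form. Then $X_0=\{1\}$ and $F$ is injective. So $\varphi$ is injective on the image $E_0$ of $\psi_0$, and $E_0$ misses the open set $-E_0$.

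c) By Theorem B, there is a normal form $(\psi^{(0)},\sigma)$ on some star $D$. Choose a neighborhood $T\subset D$ of $X$ whose image is closed in $M$, an exhaustion of $D$ by compact sets $K_j$ whose interiors cover $D$, and a dense sequence $q_n$ in $\St(X)$. We construct open Poisson embeddings $\psi^{(n)}$ of $(D,\pi_X^{\sigma})$, and indices $j_0<j_1<\cdots$, such that
\[\psi^{(n)}=\psi^{(n-1)}\ \text{ on }\ T\cup K_{j_{n-1}},\qquad q_n\in\psi^{(n)}(K_{j_n}).\]
If $q_n\in\psi^{(n-1)}(D)$, keep the embedding. Otherwise, join $q_n$ to $X$ by a path in its leaf. This path reaches a point $q\in\psi^{(n-1)}(D)$ before it meets the closed set $Z:=\psi^{(n-1)}(T\cup K_{j_{n-1}})$. So $q$ and $q_n$ lie in one leaf of $M\setminus Z$. A composition of Hamiltonian flows, compactly supported in $M\setminus Z$, therefore sends $q$ to $q_n$. Compose $\psi^{(n-1)}$ with it. In both cases, take $j_n$ large enough.

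The sequence $\psi^{(n)}$ is eventually constant on each $K_j$. Its limit is an open Poisson embedding which agrees with $\psi^{(0)}$ on $T$, and whose image contains every $q_n$.

d) Take $M=\R^2\times\CC$ with the standard form $\omega_X+\varpi_X$, and $X=\R^2\times\{0\}$. Let $\sigma:=\varpi_X+d(|z|^2\beta)$, where $\beta\in\Omega^1(X)$ satisfies $d\beta=-e^{|x|^2}\omega_X$. Then
\[(\omega_X+\sigma)^2=2\big(1-|z|^2e^{|x|^2}\big)\,\omega_X\wedge\varpi_X.\]
A star on which $\omega_X+\sigma$ is symplectic lies in $\{|z|^2<e^{-|x|^2}\}$. So it has finite volume, while $M$ does not.
\end{proof}

\begin{remark}\rm
Thus the two-form of Theorem \ref{thm : global} cannot be prescribed. We do not claim that it is symplectic on the fibres of $D$ far from $X$, and we do not know whether it can always be chosen to be some coupling form.
\end{remark}

Next we show that no condition of Theorem \ref{thm : relations} follows from the other two. Give $\CC$ its area form and the transversal $\{0\}$. Give $\R\times\CC$ the Poisson structure with leaves $\{t\}\times\CC$, and the transversal $\R\times\{0\}$. For a self-map, the same normal form is to be used in the source and in the target.

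\begin{illustration}\label{ill : independent}
\begin{enumerate}[a)]
\item The self-map $z\mapsto e^{i|z|^2}z$ of $\CC$ violates only (1).
\item The Poisson map $\R\times\CC\to\R$, $(t,z)\mapsto t-|z|^2$, with the transversal $\R$ in the target, violates only (2).
\item The self-map $(t,z)\mapsto(t,e^{i(t+|z|^2)}z)$ of $\R\times\CC$ violates only (3).
\item The pair of Poisson maps $\R\times\CC\to\CC$ given by $z$ and by $e^{it}z$ violates only (3).
\end{enumerate}
In a), b) and c), the map is not linear in any normal forms, even if nothing is required of the two-forms.
\end{illustration}
\begin{proof}
In a), c) and d), condition (2) holds by Lemma \ref{lem : pullback}.

a) The map is tangent to the identity at $0$, and its germ is not the identity. Condition (3) is void over a point.

b) The map is the bundle projection in the coordinates $(t-|z|^2,z)$. So $W_C$ is the whole normal bundle, which is parallel but not isotropic. The fibres of a normal form are open in the leaves, and the map is not constant on them.

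c) In the coordinates $(\tau,z)$, with $\tau=t+|z|^2$, the map is $(\tau,e^{i\tau}z)$, so (1) holds. An invariant connection $d+\Gamma(\tau)d\tau$ would satisfy $e^{-i\tau}\Gamma e^{i\tau}+i=\Gamma$, which fails at $\tau=0$. A normal form in which the map is linear would linearize it on the leaf $t=0$, where it is the map from a).

d) Both maps are linear. Condition (3) would force the connection on the source to equal both $d$ and $d+i\,dt$.
\end{proof}

These examples determine the diagrams to which the theorem of \cite{FM2} extends with no further hypothesis. The {\bf shape} of a diagram is the directed graph with one vertex for each $M_i$ and one arrow for each map.

\begin{corollary}
Let $Q$ be a finite connected directed graph. Every diagram of shape $Q$ has a normal form if and only if $Q$ is a tree whose arrows all point towards one vertex.
\end{corollary}
\begin{proof}
For such a tree, choose a normal form at that vertex, and pull it back along the arrows by Proposition \ref{pro : lift}.

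Suppose that $Q$ contains a cycle, oriented or not. Put $\CC$ at every vertex, the map of Illustration \ref{ill : independent} a) on one arrow of the cycle, and the identity on all other arrows. The identities force all the $\psi_i$ to agree, so there is no normal form.

In the remaining case, $Q$ is a tree in which two arrows leave some vertex. Deleting them leaves three subtrees. Put $\R\times\CC$ on the subtree containing that vertex, and $\CC$ on the other two. Put the maps of Illustration \ref{ill : independent} d) on the two arrows, and identities elsewhere. Then condition (3) fails.
\end{proof}

\end{document}
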